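\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\diam}{diam}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\TT}{\mathbf{T}}

\begin{document}

\title[The Scarf complex of lattice ideals]{On the exactness and the shape of\\ the Scarf complex of lattice ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_\LL\subset R=\Bbbk[x_1,\ldots,x_n]$ be the ideal of a lattice that meets $\N^n$ only at the origin. When $R/I_\LL$ has dimension one, we show that the algebraic Scarf complex is a resolution if and only if $I_\LL$ is generic, and that it can fail by a single syzygy in the last step. In general we show that its exactness is as complicated for toric ideals as for arbitrary monomial ideals; in particular it depends on the characteristic. We also prove Lov\'asz's conjecture on the neighbors of the origin for all lattices of rank three.
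\end{abstract}
\maketitle

\section{Introduction}

Let $R=\Bbbk[x_1,\ldots,x_n]$ be a polynomial ring over a field and let $I_\LL$ be the ideal of a lattice $\LL\subset\Z^n$ with $\LL\cap\N^n=\{0\}$. Starting from Scarf's work on integer programming \cite{Sc}, Peeva and Sturmfels \cite{PS1} attached to $\LL$ its algebraic Scarf complex. This complex lies in the minimal free resolution of $R/I_\LL$, and is all of it when $I_\LL$ is generic. Minimal resolutions of arbitrary lattice ideals have since been constructed \cite{LMO}, but two basic questions about the Scarf complex remained: when is it exact, and what does it look like? Both are understood in codimension two, see \cite{Sc} and \cite{PS2}.

The first question heads the list of open problems of Charalambous and Thoma \cite[Section 6]{CT}. They also ask whether there is a $t$ such that the Scarf complex is a resolution as soon as it supplies the first $t$ steps of the minimal one. For rings of dimension one, and so for affine monomial curves, we prove the converse of the theorem of Peeva and Sturmfels (Theorem \ref{converse}). We then show that no $t$ exists: for every $n\ge3$ there is a monomial curve in $n$-space whose Scarf complex misses exactly one syzygy, in the last step (Theorem \ref{last}). Related criteria for genericity are given in \cite{MSY} for monomial ideals and in \cite{E} for monomial curves.

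In higher dimension the answer is of another kind. For every monomial ideal $M$ we construct a toric ideal whose Betti numbers outside the Scarf complex are precisely shifted copies of those of $M$ (Theorem \ref{universal}). We therefore do not obtain a list of the lattice ideals with an exact Scarf complex. We show instead that the problem is equivalent to the one for all monomial ideals, which is studied in \cite{BPS}, \cite{FHHM} and \cite{Ph}, and that no criterion independent of the field exists (Corollary \ref{char}). The closest earlier result is that of Bruns and Herzog \cite{BH}, who prescribe the homology of one fiber of a toric ideal. Here all the other fibers have to be controlled as well.

The second question goes back to Scarf. The edges of his complex at the origin, called neighbors, correspond to the indispensable binomials of $I_\LL$, see \cite{K}. Lov\'asz \cite{L} conjectured that for fixed rank $r$ the neighbors are the lattice points of a union of polytopes of dimension less than $r$, whose number is polynomial in the bit size of a basis of $\LL$. Scarf and Woods \cite{SW} record two known cases: rank two, due to Scarf, and rank three with $n=4$, due to Shallcross \cite{Sh}. We prove the conjecture for rank three and every $n$ (Theorem \ref{lovasz}). Higher ranks are not treated here.

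Section \ref{notation} fixes the notation. Section \ref{one} deals with dimension one, Section \ref{univ} with the passage from monomial ideals to toric ideals, and Section \ref{three} with rank three. Examples and questions are collected in Section \ref{examples}.

\section{Notation}\label{notation}

Let $\Lambda$ be a free abelian group of rank $r\geq1$, and fix a norm on $\Lambda_\RR=\Lambda\otimes\RR$. A family of linear forms on $\Lambda_\RR$ is {\em admissible} if $0$ is the only point at which none of them is positive. If $f=(f_1,\ldots,f_n):\Lambda\to\Z^n$ is admissible, then $\LL=f(\Lambda)$ has rank $r$ and $\LL\cap\N^n=\{0\}$. Every such lattice arises in this way. The ring $R/I_\LL$ has dimension $n-r$. The ideal $I_\LL$ is {\em toric} if $\Z^n/\LL$ is torsion free, and {\em generic} if it is generated by binomials that involve every variable.

For a finite nonempty $J\subset\Lambda$ let $\max(J)\in\Z^n$ be the coordinatewise maximum of $f(J)$, and put
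\[K_J=\{u\in\Lambda_\RR:\ f(u)\le\max(J)\}.\]
We call $J$ {\em closed} if $K_J\cap\Lambda=J$. An {\em inner point} for $J$ is a point $u\in\Lambda$ at which all $n$ inequalities are strict. A point of $J$ is {\em extreme} if it is the only maximizer on $J$ of some $f_i$. A {\em Scarf face} is a closed set all of whose points are extreme; it has at most $n$ points. A nonzero $h\in\Lambda$ is a {\em neighbor} if $\{0,h\}$ is closed, as in \cite{BS}. None of these notions changes when an $f_i$ is multiplied by a positive number.

The {\em fiber} of $b\in\Z^n/\LL$ is the set of monomials of degree $b$. Their supports generate a simplicial complex $\Delta_b$, and by \cite{BH}
\begin{equation}\label{divisor}
\beta_{i,b}(R/I_\LL)=\dim_\Bbbk\tilde H_{i-1}(\Delta_b;\Bbbk).
\end{equation}
In particular only fibers with greatest common divisor $1$ carry Betti numbers. These fibers correspond to the closed sets up to translation, by $J\mapsto\{{\bf x}^{\max(J)-f(u)}:u\in J\}$. The Scarf faces correspond to the {\em basic} fibers, see \cite{PS1} and \cite[Section 4]{CT}.

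For $J$ closed, let $\TT_J$ be the complex of vector spaces with a basis element in degree $|D|-1$ for each $D\subset J$ such that $\max(D)=\max(J)$. Its differential is the simplicial one, with all other subsets set equal to zero. The Taylor resolution of \cite{BaSt} gives
\begin{equation}\label{taylor}
\beta_{i,\max(J)+\LL}(R/I_\LL)=\dim_\Bbbk H_i(\TT_J).
\end{equation}
If $J$ has an inner point, then $\TT_J$ is a cone and is exact. The closed set $J$ is a Scarf face if and only if $\TT_J$ has a single basis element.

Similarly, let $M\subset S=\Bbbk[y_1,\ldots,y_p]$ be a monomial ideal. The numbers $\beta_{i,\alpha}(S/M)$ are computed by the complex $\TT_\alpha$ that has a basis element in degree $|D|$ for each set $D$ of minimal generators with least common multiple ${\bf y}^\alpha$. The Scarf complex of $M$ consists of the degrees $\alpha$ with exactly one such $D$, see \cite{BPS}.

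\begin{defn}
Let $I$ be a lattice ideal or a monomial ideal. Let $\beta_i$ and $s_i$ be the ranks, in homological degree $i$, of the minimal free resolution and of the algebraic Scarf complex of the quotient by $I$. The {\em Scarf defect} of $I$ is
\[\DD_I(z)=\sum_i(\beta_i-s_i)z^i.\]
\end{defn}

Thus $\DD_{I_\LL}$ collects the Betti numbers of the closed sets that are not Scarf faces. The Scarf complex is part of the minimal resolution, by \cite[Theorem 3.2]{PS1} and \cite{BPS}, so it is a resolution if and only if $\DD_I=0$.

We will perturb admissible families, and need bounds that do not depend on the perturbation; compare \cite{BS}.

\begin{lem}\label{bounded}
Let $g_0,\ldots,g_r$ be an admissible family on $\Lambda_\RR$. There are $\varepsilon>0$ and $\rho\ge2$ with the following property. Suppose that each $f_i$ has a positive multiple within $\varepsilon$ of some $g_j$, and that every $g_j$ is approximated in this way. Then $f$ is admissible, and for every finite nonempty $J\subset\Lambda$:
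\begin{enumerate}
\item $\diam K_J\le\rho\diam J$;
\item if $J$ has no inner point, then $\diam J\le\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Rescale so that each $f_i$ is itself within $\varepsilon$ of some $g_j$. The image of $(g_0,\ldots,g_r)$ is a hyperplane, given by a relation $\sum\lambda_jg_j=0$ with $\lambda_j>0$ and $\sum\lambda_j=1$. Choose $\kappa\ge1$ so that $\lambda_j\ge1/\kappa$, $\|g_j\|\le\kappa$, $|u|\le\kappa\max_jg_j(u)$ for all $u$, and every point is within $\kappa$ of $\Lambda$. For $\varepsilon\le1/(2\kappa)$ we get $|u|\le2\kappa\max_if_i(u)$. This gives admissibility and, after translating $J$ to contain $0$, the first claim.

For the second claim let $0,h\in J$. Put $b_j=\max(0,g_j(h))$ and $s=\sum\lambda_jb_j$, so that $s\ge|h|/\kappa^2$. There is a point $w$ with $g_j(w)=b_j-s$ for all $j$, and $|w|\le\kappa^2|h|$. If $u\in\Lambda$ is within $\kappa$ of $w$, then
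\[f_i(u)-\max(0,f_i(h))\le-|h|/\kappa^2+\kappa^2+\varepsilon(\kappa^2|h|+\kappa+|h|).\]
For $\varepsilon$ small and $|h|$ large in terms of $\kappa$ the right side is negative, and $u$ is inner.
\end{proof}

\section{Lattice ideals of dimension one}\label{one}

In this section $n=r+1$. Admissibility then forces any $r$ of the forms to be linearly independent. The first proof uses Scarf's device of pushing out the facets of a lattice-free simplex.

\begin{thm}\label{converse}
If $\dim R/I_\LL=1$, then the algebraic Scarf complex is a resolution of $R/I_\LL$ if and only if $I_\LL$ is generic.
\end{thm}

\begin{proof}
One direction is proved in \cite{PS1}. Suppose that the Scarf complex is a resolution. Then $I_\LL$ is generated by the binomials of the neighbors. If it is not generic, we may assume that $f_1(h)=0$ for some neighbor $h$.

Consider the integer vectors $b\ge\max(\{0,h\})$ with $b_1=0$ for which no $u\in\Lambda$ satisfies both $f(u)\le b$ and $f_1(u)<0$. The vector $\max(\{0,h\})$ is one of them. For $i\ne1$ there is $u\in\Lambda$ with $f_j(u)<0$ for all $j\ne i$, and this forces $b_i<f_i(u)$. So we can choose $b$ maximal. Put $c=b+(0,1,\ldots,1)$.

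By maximality, for each $i\ne1$ there is $w_i\in\Lambda$ with $f_i(w_i)=c_i$ and $f_j(w_i)<c_j$ for $j\ne i$. The monomial ${\bf x}^{c-f(w_i)}$ involves every variable except $x_i$. The two monomials ${\bf x}^c$ and ${\bf x}^{c-f(h)}$ involve every variable except $x_1$. By the choice of $b$, no monomial of this fiber involves all the variables. Hence $\Delta_c$ is the boundary of a simplex, and $c$ is a Betti degree by (\ref{divisor}). Its fiber has at least $n+1$ elements and is not basic, a contradiction.
\end{proof}

The degree $c$ found in this proof belongs to the last step of the resolution. We show next that the earlier steps need not detect the failure.

\begin{thm}\label{last}
For every $n\ge3$ there is a monomial curve in affine $n$-space whose ideal $I_\LL$ satisfies $\DD_{I_\LL}(z)=z^{n-1}$ over every field.
\end{thm}

\begin{proof}
Let $r=n-1$ and $\Lambda=\Z^r$, with the maximum norm and basis $e_1,\ldots,e_r$. Indices of coordinates are read modulo $r$. Take $\varepsilon,\rho$ from Lemma \ref{bounded} for the forms $-u_1,\ldots,-u_r,\ u_1+\cdots+u_r$. For an even integer $B>\rho+1$ put
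\[f_j(u)=u_j-\sum_{k=1}^{r-1}B^ku_{j+k}\quad(1\le j<r),\qquad f_r(u)=-\sum_{k=1}^{r-1}B^ku_k.\]
As $B$ grows, $f_j/B^{r-1}$ tends to $-u_{j-1}$. We fix $B$ so that these approximations are within $\varepsilon$ and $d=\det(f_1,\ldots,f_r)\ne0$.

The forms $f_1,\ldots,f_{r-1}$ are independent modulo every prime $\ell$. This is clear if $\ell$ divides $B$. Otherwise $\ell$ does not divide $2B$, and we use
\[f_j-Bf_{j+1}=(1+B^r)u_j-2Bu_{j+1}\qquad(1\le j\le r-2).\]
A common zero modulo $\ell$ with $u_1=0$ has $u_2=\cdots=u_{r-1}=0$, and then $f_1(u)=0$ gives $u_r=0$. So the common kernel has dimension one. It follows that some form $g$ completes $f_1,\ldots,f_{r-1}$ to a basis of $\Lambda^*=\mathrm{Hom}(\Lambda,\Z)$.

We choose $f_n$ so that it has a positive multiple within $\varepsilon$ of $u_1+\cdots+u_r$, vanishes at no $u\in\Lambda$ with $0<|u|\le\rho$, and satisfies
\[0<f_n(e_1)<\cdots<f_n(e_r)<2f_n(e_1).\]
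These conditions hold on a nonempty open cone, so we may also require $f_n\in g+d\Lambda^*$. The group generated by $f_1,\ldots,f_n$ contains $d\Lambda^*$, hence $g$, and so equals $\Lambda^*$. Thus $I_\LL$ is toric of dimension one and defines a monomial curve.

Let $u\in\Lambda$ with $0<|u|\le\rho$. Since $B>\rho+1$, no $f_j$ with $j\ne r$ vanishes at $u$, and $f_r(u)=0$ only if $u\in\Z e_r$. Moreover, for $j\le r$ we have $f_j(u)>0$ whenever $u_{j-1}<0$.

We claim that $e_r$ is a neighbor. A lattice point $u$ of $K_{\{0,e_r\}}$ has $|u|\le\rho$ and $f_j(u)\le0$ for $j\le r$, so $u\ge0$. Since $f_n(u)\le f_n(e_r)$, it is $0$ or some $e_j$. The equation $f_j(e_j)=1$ excludes $j<r$, which proves the claim. The binomial of $e_r$ is indispensable and does not involve $x_r$. Hence $I_\LL$ is not generic, and $\DD_{I_\LL}\ne0$ by Theorem \ref{converse}.

Now let $J$ be a closed set that is not a Scarf face and for which $\TT_J$ is not exact. It has no inner point, so $\diam J\le\rho$. Each $f_j$ with $j\neq r$ has a single maximizer on $J$. Let $E$ be the set of these points and let $U$ be the set of maximizers of $f_r$. Then $J=E\cup U$, and the basis of $\TT_J$ consists of the subsets that contain $E$ and meet $U$. If $U$ met $E$, then $\TT_J$ would be exact or $J=E$ would be a Scarf face. So $U\cap E=\emptyset$, and $|U|\ge2$ since $J$ is not a Scarf face. The homology of $\TT_J$ is therefore one copy of $\Bbbk$, in degree $|E|$.

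The set $U$ consists of consecutive lattice points on a line parallel to $e_r$. Translate so that $0,e_r\in U$, and put $b=\max(J)$. Then $b_r=0$, and $b_j\ge1$ for $j<r$ because $0\notin E$. For $j<r$ we have $f_j(e_j)=1\le b_j$, while $f_i(e_j)<b_i$ for all $i\ne j$. As $e_j$ is not inner, $b_j=1$ and $e_j$ is the maximizer of $f_j$. Thus $E=\{e_1,\ldots,e_{r-1},w\}$, where $w$ maximizes $f_n$ and no other form, and $|E|=r$.

Finally, $b_1,\ldots,b_r$ are now determined. If a second such set had a larger $b_n$, then $w$ would be inner for it. So $J$ is unique up to translation.
\end{proof}

In the terminology of \cite{CT}, the minimal $i$-syzygies of these curves are supported on basic fibers for all $i\le n-3$. So the integer $t$ of the fourth question in \cite[Section 6]{CT} does not exist.

\section{From monomial ideals to toric ideals}\label{univ}

Let $M\subset S=\Bbbk[y_1,\ldots,y_p]$ be a proper monomial ideal with $q\ge1$ minimal generators. Put $m=q+2$ and write the generators as ${\bf y}^{a_3},\ldots,{\bf y}^{a_m}$, where $a_t=(a_{t1},\ldots,a_{tp})$. We will place them at vertices of a lattice simplex $T$. The forms are chosen so that, for a closed set without inner points, maximizers can be tied only within one translate of $T$. Other ties are broken by a small generic form, in the manner of \cite{Sc} and \cite{BPS}.

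On $\RR^m$ we use the norm $|u|=\sum|u_t|$ and the {\em height} $\eta(u)=(u_1+\cdots+u_m)/2$. Let
\[\Lambda=\{u\in\Z^m:\ \eta(u)\in\Z\},\qquad\tau_t=e_1+e_t,\qquad T=\{\tau_1,\ldots,\tau_m\}.\]
All points of $T$ have height $1$. Take $\varepsilon,\rho$ from Lemma \ref{bounded} for the forms $\eta,-u_1,\ldots,-u_m$. We call $u\in\Lambda$ {\em short} if $0<|u|\le2m\rho^2$.

Choose an integer form $\varphi$ with $\varphi(e_1)>\cdots>\varphi(e_m)$ that is nonzero on all short vectors and negative on those of negative height. For example, add a large multiple of $2\eta$ to $\sum c^{m-t}u_t$, where $c>2m\rho^2$ is an integer. Let $\Psi$ be the following list of forms:
\[u_1,\ u_2;\qquad2u_j+u_t\quad(j=1,2;\ 3\le t\le m);\qquad\psi_i=\sum_{t\ge3}a_{ti}u_t\quad(1\le i\le p).\]
For a positive integer $N$, let $f$ consist of the $p+3q+5$ forms
\[\eta,\qquad F_t=\varphi-Nu_t\quad(1\le t\le m),\qquad G_\psi=N\eta+\psi\quad(\psi\in\Psi).\]
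We take $N$ larger than all values of $|\varphi|$ and $|\psi|$ on short vectors. We also take it so large that Lemma \ref{bounded} applies both to $f$ and to its subfamily $\eta,F_1,\ldots,F_m$. Then for every short $u$:
\begin{itemize}
\item[(a)] $F_t(u)\ne0$; it is positive if $u_t<0$, and negative if $u_t\ge0$ and $\varphi(u)<0$;
\item[(b)] if $\eta(u)<0$, then $\varphi(u)<0$ and $G_\psi(u)<0$ for all $\psi$.
\end{itemize}
Put $\LL=f(\Lambda)$. If $u\in\RR^m$ and $f(u)$ is integral, then $\eta(u)$ and all $\psi(u)$ are integers, so $u\in\Lambda$. Hence $I_\LL$ is toric.

\begin{lem}\label{top}
Let $B\subset\Lambda$ be a nonempty set of constant height and diameter at most $\rho^2$ that has no inner point. Then a translate of $B$ lies in $T$. If $\tau_1,\tau_2\in B$, then $B\subset T$.
\end{lem}

\begin{proof}
Let $\mu\in\Z^m$ be the coordinatewise minimum of $B$. The number $k=|b-\mu|$ is the same for all $b\in B$, and $k\le m\rho^2$.

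Suppose that $k\ge2$ and put $u=\mu+(k-2)e_1$. For every $b\in B$ the vector $u-b$ is short and has height $-1$. So $\eta$ and all $G_\psi$ are smaller at $u$ than at $b$. Given $t$, choose $b$ with $b_t=\mu_t$. Then $F_t(u)<F_t(b)$ by (a) and (b). Thus $u$ is inner, a contradiction.

If $k=0$, then $B$ is a point. If $k=1$, then $B\subset\mu+\{e_1,\ldots,e_m\}$ and $e_1-\mu\in\Lambda$. If moreover $\tau_1,\tau_2\in B$, then $\mu=e_1$.
\end{proof}

Let $\mathcal M$ be the set of exponents of the least common multiples of sets of minimal generators of $M$, including $0$ for the empty set. For $\alpha\in\mathcal M$ put
\[B_\alpha=\{\tau_1,\tau_2\}\cup\{\tau_t:\ t\ge3,\ a_t\le\alpha\}.\]
In particular $B_0=\{\tau_1,\tau_2\}$. Let $\WW$ be the collection of all sets $W$ of lattice points of height at most $0$ such that $B_0\cup W$ is a Scarf face.

\begin{lem}\label{closed}
\begin{enumerate}
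\item The collection $\WW$ is finite and contains $\emptyset$.
\item For $\alpha\in\mathcal M$ and $W\in\WW$ the set $B_\alpha\cup W$ is closed, and $\TT_{B_\alpha\cup W}$ is isomorphic to $\TT_\alpha$ with degrees raised by $|W|+1$. No two of these sets are translates of each other.
\item A closed set without inner points is a Scarf face or a translate of some $B_\alpha\cup W$.
\end{enumerate}
\end{lem}

\begin{proof}
By (a), $F_t(\tau_s)<F_t(\tau_j)$ whenever $s\ge3$ and $j\in\{1,2\}\setminus\{t\}$. So all forms other than the $G_{\psi_i}$ attain their maximum over $T$ on $B_0$. For the remaining ones we have $G_{\psi_i}(\tau_t)=N+a_{ti}$, where we put $a_1=a_2=0$.

(1) Finiteness follows from Lemma \ref{bounded}. Let $u$ be a lattice point of $K_{B_0}$. Each $F_t$ attains its maximum over $B_0$ at a point $\tau_j$ with $j\ne t$, and $u-\tau_j$ is short or zero. By (a) we get $(u-e_1)_t=(u-\tau_j)_t\ge0$. The coordinate sum of $u-e_1$ is odd and at most $1$, so $u\in T$. The forms $G_{\psi_i}$ exclude $\tau_t$ for $t\ge3$. Hence $B_0$ is closed. Its two points are extreme by the forms $G_{u_1}$ and $G_{u_2}$.

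(2) Let $X$ be the set of lattice points at which $\eta,F_1,\ldots,F_m$ do not exceed their maxima on $B_0\cup W$. By Lemma \ref{bounded}, $\diam X\le\rho^2$. By (b), a point of $X$ of height at most $0$ has all $G_\psi$ smaller than at $\tau_1$. It therefore lies in $K_{B_0\cup W}$, and hence in $W$. For the same reason each point of $W$, being extreme in $B_0\cup W$, maximizes some $F_t$. By (a) it is the only maximizer of that form on $X$.

Let $J$ be the set of lattice points of $K_{B_\alpha\cup W}$. Then $J\subset X$, so $J=B\cup W$, where $B\supset B_\alpha$ has height $1$. An inner point for $B$ would lie in $W$ and maximize no form, which is impossible. Lemma \ref{top} gives $B\subset T$, and the forms $G_{\psi_i}$ give $B=B_\alpha$. So $B_\alpha\cup W$ is closed.

The points of $B_0\cup W$ are extreme in $J$, and they attain the maxima of all forms other than the $G_{\psi_i}$. Hence $\max(D)=\max(J)$ for $D\subset J$ if and only if $D\supset B_0\cup W$ and the generators ${\bf y}^{a_t}$ with $\tau_t\in D\setminus B_0$ have least common multiple ${\bf y}^\alpha$. This identifies the two complexes.

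The highest points of $B_\alpha\cup W$ have coordinatewise minimum $e_1$. So a translation between two such sets is trivial.

(3) Let $J$ be closed without inner points, so that $\diam J\le\rho$. Let $B$ be its set of highest points and $W=J\setminus B$. By Lemma \ref{top} we may assume $B\subset T$. By (b) the forms $\eta$ and $G_\psi$ are maximized only on $B$. Each point of $W$ therefore maximizes some $F_t$, and is extreme by (a).

Suppose that $\tau_j\notin B$ for some $j\in\{1,2\}$. Then every $\tau_t\in B$ is extreme: use $\psi=2u_j+u_t$ if $t\ge3$, and $\psi=u_t$ otherwise. So $J$ is a Scarf face.

Suppose that $B_0\subset B$. Since $J$ is closed, $B=B_\alpha$ for some $\alpha\in\mathcal M$. The lattice points of $K_{B_0\cup W}$ lie in $J$, and the forms $G_{\psi_i}$ exclude $\tau_t$ for $t\ge3$. So $B_0\cup W$ is closed. All its points are extreme, and therefore $W\in\WW$.
\end{proof}

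\begin{thm}\label{universal}
Let $M$ be a proper monomial ideal with $q\ge1$ minimal generators in $p$ variables. There are a lattice $\LL\subset\Z^{p+3q+5}$ of rank $q+2$ and a polynomial $Q(z)\in z+z^2\N[z]$ such that $I_\LL$ is toric and, over every field,
\[\DD_{I_\LL}(z)=Q(z)\,\DD_M(z).\]
In particular, the algebraic Scarf complex resolves $R/I_\LL$ if and only if the Scarf complex of $M$ resolves $S/M$.
\end{thm}

\begin{proof}
Take the lattice constructed above and $Q(z)=\sum_{W\in\WW}z^{|W|+1}$. By Lemma \ref{closed}, only the sets $B_\alpha\cup W$ can contribute to $\DD_{I_\LL}$, and they have distinct degrees. Such a set is a Scarf face exactly when $\TT_\alpha$ has one basis element, that is, when $\alpha$ belongs to the Scarf complex of $M$. Otherwise it contributes $z^{|W|+1}\sum_i\beta_{i,\alpha}(S/M)z^i$ by (\ref{taylor}). Summing over $\alpha$ and $W$ gives the formula.
\end{proof}

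The reduction in the opposite direction is immediate. Given $\LL$, choose a closed set $J$ containing a translate of each closed set that carries a Betti number. Let $M$ be generated by the monomials ${\bf x}^{f(u)+c}$, $u\in J$, for a fixed large $c$. Its nonzero complexes $\TT_\alpha$ with $\alpha\neq0$ are shifts of the complexes $\TT_{J'}$ with $J'\subset J$ closed. So $\DD_M=0$ if and only if $\DD_{I_\LL}=0$, and the two classification problems are equivalent.

\begin{cor}\label{char}
For every finite simplicial complex $\Gamma$ with at least one vertex there is a lattice $\LL$, with $I_\LL$ toric, such that the algebraic Scarf complex is a resolution over $\Bbbk$ if and only if $\tilde H_*(\Gamma;\Bbbk)=0$. In particular, every finite set of primes is the set of characteristics in which the Scarf complex of some toric ideal fails to be a resolution.
\end{cor}

\begin{proof}
After subdividing we may assume that $\Gamma$ is not the boundary of a simplex. We use the construction behind \cite[Proposition 2.6]{Ph}. Take a variable $y_F$ for each face $F$ of $\Gamma$, including $\emptyset$. Let $M$ have the generator $\prod_{F\not\ni t}y_F$ for each vertex $t$.

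The least common multiple belonging to a set $D$ of vertices is $\prod_{F\not\supset D}y_F$. It determines $D$ if $D\in\Gamma$, and is the product of all the variables otherwise. The number of nonfaces is not $1$, and they span the chain complex of the full simplex relative to $\Gamma$. Hence
\[\DD_M(z)=\sum_i\dim_\Bbbk\tilde H_{i-2}(\Gamma;\Bbbk)\,z^i,\]
and Theorem \ref{universal} applies. For the last statement, triangulate the space obtained by attaching a disc to a circle by a map whose degree is the product of the given primes.
\end{proof}

\section{Neighbors in codimension three}\label{three}

In this section $\Lambda=\Z^3$ and we write $K_h=K_{\{0,h\}}$. We use the flatness theorem, see \cite{KL}: there is an integer $\omega\ge1$ such that every rational polytope in $\RR^3$ without interior lattice points has width at most $\omega$ with respect to some primitive integer form.

We first confine the neighbors to few planes, by combining flatness with the boxes of Hayes and Larman \cite{HL}. This step is in the spirit of \cite{L}. The main work is to decide which points of each plane are neighbors. For that we need the following lemma.

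\begin{lem}\label{plane}
Let $C\subset\RR^2$ be a convex cone and let $u\in C\cap\Z^2$ with $u_2>0$. Let $Y$ be the set of lattice points of $C$ whose second coordinate takes its least positive value $s$. Then $Y$ meets the triangle with vertices $u,(1,0),(-1,0)$. If $|Y|\ge2$, then $s=1$.
\end{lem}

\begin{proof}
Choose $w\in Y$ with $b=|\det(w,u)|$ minimal. Since $w=(s/u_2)u\pm(b/u_2,0)$, it suffices to show that $s+b\le u_2$. This is clear if $b=0$.

Otherwise, as $w$ is primitive, there is a basis $w,w'$ of $\Z^2$ with $0<w'_2\le s$ and $u=aw+bw'$ for some $a\in\Z$. If $a\le0$, then $w'=(u-aw)/b$ lies in $C$, hence in $Y$. Then $(a+b)s=u_2>0$, so $|\det(w',u)|=|a|<b$, a contradiction. Thus $a\ge1$ and $u_2\ge s+b$.

If $|Y|\ge2$, then after a shear $Y$ contains $(c,s)$ and $(c+1,s)$ with $0\le c<s$. For $s\ge2$ the point $(c,s-1)$ lies in the cone that they span, contradicting the minimality of $s$.
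\end{proof}

\begin{thm}\label{lovasz}
Let $f_1,\ldots,f_n$ be an admissible family of integer forms on $\Z^3$, with coefficients of absolute value at most $H$. Then the neighbors are exactly the lattice points in a union of $O(n^4\log^3(2H))$ rational polytopes of dimension at most two. The implied constant is absolute.
\end{thm}

\begin{proof}
{\em Reduction to a box.} The kernels of the nonzero $f_i$ cut $\RR^3$ into pointed cones. Triangulating these without new rays gives $O(n^2)$ simplicial cones. Fix one of them, $\sigma$. It is spanned by integer vectors $g_1,g_2,g_3$ with entries of absolute value at most $2H^2$. Let $P$ be the cone defined by $f_i\le0$ for those $f_i$ that are nonpositive on $\sigma$. Let $P'$ be defined by $f_i\ge0$ for the others. Then
\[\sigma\subset P\cap P',\qquad K_h=P\cap(h-P')\quad(h\in\sigma).\]
A nonzero lattice point $h\in\sigma$ fails to be a neighbor exactly when it has a {\em witness}: a lattice point $u\in P\setminus\{0\}$ with $h-u\in P'\setminus\{0\}$. This condition is symmetric under exchanging $u,P$ with $h-u,P'$.

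Write $h=\sum\xi_lg_l$. If $\xi_l>1$, then $g_l$ is a witness. So each coordinate $\xi_l$ of a neighbor is $0$ or lies in $[1/\Delta,1]$, where $\Delta=|\det(g_1,g_2,g_3)|\le48H^6$. Put $\delta=1/(8\omega)$. Cover these values by $\{0\}$ and $O(\log2H)$ rational intervals $[a,(1+\delta)a]$. Taking products, we cover the neighbors in $\sigma$ by $O(\log^32H)$ boxes.

Fix a box $B$ containing a neighbor $h$, and put $Z=B\cap\Z^3$ and $K=K_h$. It suffices to describe the neighbors in $Z$ by $O(n^2)$ polytopes of dimension at most two. We may assume that $|Z|\ge2$. For $h'\in B$ and $w\in B-B$ we have:
\begin{itemize}
\item[(i)] $K_{h'}\subset(1+\delta)K$, because $(1+\delta)h-h'\in\sigma$.
\item[(ii)] $h'+tw\in\sigma$ for $|t|\le8\omega$. In particular $K$ contains the segment with endpoints $h/2\pm4\omega w$.
\item[(iii)] If $w$ is a nonzero lattice vector, then $w\notin P\cup P'$. Indeed $h-w\in\sigma\setminus\{0\}$, and $h$ has no witness.
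\end{itemize}

The only lattice points of $K$ are $0$ and $h$, and they lie on its boundary. Let $\lambda$ be a primitive integer form for which $K$ has width at most $\omega$. We call $\lambda(u)$ the {\em level} of $u$. By (ii) all points of $Z$ have the same level $d$. By (i) their witnesses have levels in $[-\omega,\omega]$.

Let $\Lambda_0$ be the lattice of level $0$. Since $B$ is convex, there is a primitive $v\in Z-Z$. If $Z$ is not collinear, a triangle of least area in $Z$ lets us choose $v,v'\in Z-Z$ forming a basis of $\Lambda_0$. Take an integer form $\theta$ with $\theta(v)=0$ and $\theta(\Lambda_0)=\Z$. We note:
\begin{itemize}
\item[(iv)] A section of $K$ at an integer level cannot contain translates of both $[0,4v]$ and a segment $[0,w]$ with $|\theta(w)|\ge4$.
\end{itemize}
Indeed, it would then contain a translate of the parallelogram spanned by $2v$ and $w/2$. That parallelogram has at least two lattice points on each of two lattice lines parallel to $v$.

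When $Z$ is collinear, it is an interval in the coset $h+\Z v$. In that case we call a coset $\ell$ of $\Z v$ {\em active} if it contains a witness for a point of $Z$. By (i) there are finitely many active cosets, and by (iii) they differ from $\Z v$ and $h+\Z v$. So the points of $Z$ with a witness in an active coset $\ell$ are those lying in
\[S_\ell=(P\cap\ell)+(P'\cap(h-\ell)),\]
which is an interval in $h+\Z v$. If the non-neighbors in $Z$ form a bounded number of intervals, then so do the neighbors, and we are done.

\smallskip
{\em Case 1: $d=0$.} The segments in (ii) and the segment $[0,h]$ lie at level $0$. By (iv), $Z$ is collinear and $|\theta(h)|\le3$. Also $\theta(h)\ne0$, since otherwise $v$ or $-v$ would lie in $\sigma$, against (iii). So the active cosets fall into at most $3(2\omega+1)$ classes modulo $\Z h$.

Suppose that $\ell$ and $\ell-jh$ are both active, with $j\ge1$. If $u\in P\cap(\ell-jh)$, then $u+(j-1)h+Z\subset P\cap\ell$. Hence $S_\ell$ has at least $|Z|$ points, and meets $Z$ in an initial or a final interval. All such $\ell$ together account for at most two intervals of $Z$. Each class contains only one active coset that is not of this kind. So the non-neighbors form at most $6\omega+5$ intervals.

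\smallskip
{\em Case 2: $d\ne0$, and some point of $Z$ has a witness of level other than $0$ and $d$.} Then $(1+\delta)K$ contains points of three distinct integer levels in $[-\omega,\omega]$. Let $c$ be the middle one. Since $\delta\omega=1/8$, the body $K$ has points of level at least $c+1/2$ and points of level at most $c-1/2$.

Suppose that $K$ contains a translate of $[0,w]$ with $\lambda(w)=0$. Joining it to one of these points on the other side of level $c$, we see that the section at level $c$ contains a translate of $[0,w/(2\omega)]$. By (ii) this applies to $w=8\omega v$. Now (iv) shows that $|\theta(w)|<8\omega$ for every such $w$.

By (ii) again, $Z$ is collinear. By (i), the values of $\theta$ at two witnesses of the same level differ by less than $9\omega$. So there are at most $9\omega(2\omega+1)$ active cosets, each accounting for one interval.

\smallskip
{\em Case 3: $d\ne0$, and all witnesses for points of $Z$ have level $0$ or $d$.} Let $Y^+$ be the set of points of $P\cap\Lambda_0$ at which $\theta$ takes its least positive value, and define $Y^-$ in the same way using $-\theta$. Either set may be empty.

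Let $u$ be a witness of level $0$ for $h'\in Z$. By (iii), $\theta(u)\ne0$. The convex set $h'-P'$ contains $u$, and by (ii) it contains $\pm v$. By Lemma \ref{plane} it contains a point of $Y^+\cup Y^-$. Since $d\ne0$, this point is again a witness for $h'$. The witnesses of level $d$ are treated symmetrically. If $Z$ is collinear, four cosets of $\Z v$ therefore account for all the non-neighbors, and we are done.

Suppose that $Z$ is not collinear, and choose the sign of $v'$ so that $\theta(v')=1$. If $Y^+$ is a single point, call it $u^+$. If $|Y^+|\ge2$, then by Lemma \ref{plane} it is an interval in $v'+\Z v$, and we let $u^+$ be its point nearest to $v'$. By (ii) we have $v'\in h'-P'$ for all $h'\in Z$. So in both cases $h'-P'$ meets $Y^+$ if and only if it contains $u^+$, that is, if and only if $h'\in u^++P'$.

The same argument applies to $Y^-$ and to level $d$. Hence the non-neighbors in $Z$ are its points in at most four lattice translates of $P'$ or $P$. Membership in these translates is decided by the position of a lattice point relative to at most $4n$ planes of the form $f_i=k+1/2$ with $k\in\Z$. These planes contain no lattice points, and they cut the polygon $B\cap\{\lambda=d\}$ into $O(n^2)$ polygons. In each polygon either all lattice points are neighbors or none is.
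\end{proof}

\section{Examples}\label{examples}

Theorem \ref{converse} does not extend to dimension two. The ideal of the smooth rational quartic is not generic, and it is resolved by its Scarf complex, see \cite[Example 6.1]{CT}. Our first example makes Corollary \ref{char} concrete.

\begin{ex}\label{projective}
Let $\Gamma$ be the triangulation of the real projective plane with six vertices. It has $32$ faces, counting $\emptyset$. Corollary \ref{char} gives a toric ideal of codimension $8$ in $55$ variables. If the characteristic is not $2$, its minimal free resolution is the algebraic Scarf complex, so all its minimal syzygies are strongly indispensable in the sense of \cite{CT}. In characteristic $2$ its Scarf defect is $Q(z)(z^3+z^4)$. The first three steps of the resolution are then unchanged, and a new syzygy appears in the fourth.
\end{ex}

Theorem \ref{lovasz} describes the first step of the Scarf complex in codimension three. The next example shows that the second step has no such description.

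\begin{ex}
Let $N\ge2$, $A=N^2$ and $\gamma=1/(4A)$. On $\Z^3$, with coordinates $(x,y,z)$, consider
\begin{align*}
f_1&=x+(N+\tfrac12)y-Az,&f_3,f_4&=\pm(y-\gamma x)+Az,\\
f_2&=-x+(N-\tfrac12)(y+z)-Az,&f_5,f_6&=\pm x-Ny-2Az.
\end{align*}
The sums $f_3+f_4$, $f_5+f_6$ and $f_1+f_2$ show that $f\le0$ forces $y=z=0$, and then $x=0$. So the family is admissible. After multiplication by $4A$ its coefficients are integers of absolute value at most $8N^4$. For $0\le k<N$ put
\[b_k=(A-Nk,\,k+1,\,1),\qquad c_k=(Nk-A,\,k,\,1),\qquad J_k=\{0,b_k,c_k\}.\]
On $J_k$ the forms $f_1,f_3$ are maximized only at $b_k$, the forms $f_2,f_4$ only at $c_k$, and the forms $f_5,f_6$ only at $0$. We have $f_1(b_k)=N+(k+1)/2$ and $f_2(c_k)=N-(k+1)/2$.

We list the lattice points of $K_{J_k}$. The bound on $f_3+f_4$ gives $z\le1$. The bounds on $f_5+f_6$ and $f_1+f_2$ give $z\ge0$. Let $z=1$. If $y\ge k+1$, the bounds on $f_1,f_3$ leave only $b_k$. If $y\le k$, the bounds on $f_2,f_4$ leave only $c_k$. Let $z=0$. Then $|x|\le Ny$ and $y\le1$, and for $y=1$ the bounds on $f_1,f_2$ give $x=k/2$. The point $(k/2,1,0)$ does lie in $K_{J_k}$.

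Hence $J_k$ is a Scarf face if and only if $k$ is odd. The points $(b_k,c_k)$ are equally spaced on a line in $\Z^6$. So at least $\lfloor N/2\rfloor$ polytopes are needed to describe the pairs $(b,c)$ for which $\{0,b,c\}$ is a Scarf triangle. This number is exponential in the bit size of the forms.
\end{ex}

The results above leave the following questions.

\begin{itemize}
\item Which projective monomial curves, and which Cohen--Macaulay lattice ideals, are resolved by their Scarf complex?
\item What is the least codimension in which exactness of the Scarf complex depends on the characteristic? By Example \ref{projective} it is at most $8$.
\item In codimension $r$, how many initial steps of the minimal resolution decide exactness? Theorem \ref{last} shows that $r$ steps may be needed, and $2^r-1$ steps suffice by the bound on the projective dimension in \cite{PS2}.
\item Can the exponent of the logarithm in Theorem \ref{lovasz} be lowered to $2$, as in the case $n=4$ treated in \cite{Sh}?
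\end{itemize}

\end{document}
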